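\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{The local structure of Lorentzian manifolds with twistor spinors, singularities included}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all germs of smooth Lorentzian conformal structures of dimension $n\ge3$ that carry a twistor spinor. Nothing is assumed about its zeros or about the causal type of its Dirac current. Three normal forms have to be added to the four geometries that are known to occur on a dense open set. In particular, the metric is conformally flat near an isolated zero, and near any other zero it is a conformal completion of a pp-wave.
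\end{abstract}

\section{Introduction}

Twistor spinors solve a conformally invariant first order equation which goes back to R.~Penrose. They can be regarded as square roots of conformal vector fields. In Riemannian geometry a twistor spinor leads, off its zeros, to an Einstein metric with parallel or Killing spinors. A zero is the point at infinity of a Ricci-flat end, and this end may be curved (cf.~\cite{KR}). In Lorentzian geometry the Dirac current of the spinor can vanish, and it can also pass from timelike to lightlike. Both events are called singularities. We shall answer two questions:
\begin{enumerate}
\item {\em Which Lorentzian germs, singular or not, carry a twistor spinor?}
\item {\em What does the metric look like on a full neighbourhood of a zero?}
\end{enumerate}

For spinors without singularities the first question was answered by J.~Lewandowski (\cite{Lew}) for $n=4$, and by H.~Baum and F.~Leitner (\cite[Theorem 5.1]{BL}) for $n\le7$. Later Leitner (\cite{L07b}, cf.\ also \cite{Li}) found the local geometries in all dimensions, but only on a dense open set. They are the types (1)--(4) below.

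Concerning the second question, Leitner (\cite{L09}) showed that the zeros are isolated or form null geodesics, and he described the geometry off the singular set. C.~Frances (\cite{Fr}) proved that every zero lies in the closure of a conformally flat open set. This settles the real analytic case. For causal conformal vector fields on smooth manifolds one cannot improve this to flatness of a neighbourhood (\cite[Section 6]{Fr}, cf.\ the introduction of \cite{FM}). Leitner (\cite{L07a}) constructed a metric of class $C^1$ with a twistor spinor which has an isolated zero without a conformally flat neighbourhood.

Theorem \ref{main} gives a necessary and sufficient condition, valid in every dimension and at every point of a smooth manifold. Three more geometries appear: null infinity of a static Ricci-flat space, a space built from a solution of Fefferman's Monge--Amp\`ere equation, and a pp-wave seen from infinity. None of them can be omitted. The theorem also shows that an isolated zero always has a conformally flat neighbourhood. So Leitner's example has no smooth counterpart, in contrast with the Riemannian situation.

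In section 2 we collect the tractor calculus we need. The seven geometries are presented in section 3. Section 4 treats points where the spinor does not vanish, and section 5 treats the zeros. The classification is stated in section 6.

\section{Twistor spinors and parallel tractors}

All objects are $C^\infty$, all considerations are local, spinors are complex and $n\ge3$. A section is called $O(\infty)$ along a set if it vanishes there with all derivatives. We write $(\xi\wedge\eta)\zeta=\la\eta,\zeta\ra\xi-\la\xi,\zeta\ra\eta$.

A spinor field $\varphi$ on a Lorentzian spin manifold $(M^n,g)$ is a {\em twistor spinor} if $\nabla_v\varphi+\frac1n v\cdot D\varphi=0$ for all $v\in TM$. Its {\em Dirac current} $V_\varphi$ is defined by $g(V_\varphi,v)=-\la v\cdot\varphi,\varphi\ra$. It is a causal conformal vector field with the same zeros as $\varphi$ (cf.~\cite{BL}).

The tractor bundle (cf.~\cite{BEG}) is $\cT=\RR X\oplus TM\oplus\RR Y$, where $X,Y$ are null, orthogonal to $TM$, and $\la X,Y\ra=1$. It has signature $(2,n)$ and the metric connection
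\[
\nabla_vX=v,\qquad \nabla_vw=\nabla^g_vw-\mathsf P(v,w)X-g(v,w)Y,\qquad\nabla_vY=\mathsf P(v),
\]
where $\mathsf P$ is the Schouten tensor. With the Weyl tensor $W$ and the Cotton tensor $C$, the curvature is
\begin{equation}\label{curv}
\Omega X=0,\qquad \Omega(v,w)z=W(v,w)z-g(C(v,w),z)X,\qquad\Omega(v,w)Y=C(v,w).
\end{equation}
It vanishes iff $g$ is conformally flat. The positive multiples of $X$ are called {\em scales}. They correspond to the metrics in the conformal class by $g=\la\nabla X,\nabla X\ra$. At a given point, every null $Y$ with $\la X,Y\ra=1$ comes from a scale. We use three standard facts.

\medskip\noindent
{\bf (T1)} (\cite{CG03}) Consider a bundle of signature $(2,n)$ with a metric connection and a null section $X$ such that $\la\nabla X,\nabla X\ra=g$. It is the tractor bundle iff $\Omega X=0$ and the action of $\Omega$ on $X^\perp/\RR X\cong TM$ has vanishing Ricci contraction.

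\medskip\noindent
{\bf (T2)} (\cite{BEG}) The formula $l=\sigma Y+\grad\sigma-\frac1n(\Delta\sigma+\sigma\operatorname{tr}\mathsf P)X$ identifies the parallel null tractors $l\neq0$ with the functions $\sigma=\la l,X\ra$ for which $\{\sigma\ne0\}$ is dense and $\sigma^{-2}g$ is Ricci-flat. Where $\sigma\neq0$, the map
\begin{equation}\label{iota}
\iota(v)=\nabla_v(X/\sigma)\bmod l
\end{equation}
is a parallel isometry from $(TM,\sigma^{-2}g)$ onto $l^\perp/\RR l$.

\medskip\noindent
{\bf (T3)} (cf.~\cite[Sections 3, 4]{L09}) Twistor spinors $\varphi$ correspond to parallel spinors $\Psi$ of the bundle $\cT$. The square of $\Psi\ne0$ is a parallel skew endomorphism $A\neq0$ of $\cT$. The vector field $V$ defined by $V\equiv AX\bmod X$ is a non-zero constant multiple of $V_\varphi$, and $\Omega(V,\cdot)=0$ (\cite[2.1]{CG10}). We put $\theta=g(V,\cdot)=\la AX,\nabla X\ra$.

\medskip
If $l$ is a parallel null tractor, the kernel of Clifford multiplication by $l$ is the spinor bundle of $l^\perp/\RR l$. It contains $l\cdot\Psi$, and it contains $\Psi$ if $l\cdot\Psi=0$. Hence
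\begin{equation}\label{spin}
\cT\text{ has a non-zero parallel spinor}\iff l^\perp/\RR l\text{ has one.}
\end{equation}

The squaring map is equivariant, and $Spin_o(2,n)$ is transitive on null lines. Since Dirac currents are causal, it follows that $\la A\xi,A\xi\ra\le0$ for {\em all} null $\xi$. The following division into cases is due to Leitner (\cite{L07b}). We prove the version we need.

\begin{lemma}\label{alg}
One of the following holds.
\begin{itemize}
\item[(a)] $A=l_1\wedge l_2$, where $L=\operatorname{span}(l_1,l_2)$ is a parallel totally null plane.
\item[(b)] $A=l\wedge t$, where $l,t$ are parallel, $\la l,l\ra=\la l,t\ra=0$ and $\la t,t\ra=-1$.
\item[(c)] $\cT=E\oplus F$ is a parallel orthogonal splitting, $F$ is positive definite of rank $r\ge0$, and $E$ has signature $(2,2k)$ and a parallel orthogonal complex structure $J$. In this case $V$ has no zeros.
\end{itemize}
\end{lemma}

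\begin{proof}
The form $\la A^2\xi,\xi\ra$ is non-negative on the null cone. By Finsler's lemma there is $c\in\RR$ such that $B=A^2+c$ satisfies $\la B\xi,\xi\ra\ge0$ for all $\xi$. For $\mu\ge0$ let $E_\mu$ be the real generalized eigenspace of $A$ for $\pm i\mu$. If $c\ne\mu^2$, then $\la B\cdot,\cdot\ra$ is positive definite on $E_\mu$. Then $B$ is diagonalizable there, and the metric on $E_\mu$ is definite with the sign of $c-\mu^2$.

Suppose that $A$ has an eigenvalue $\lambda\notin i\RR$. An eigenvector is null for the Hermitian extension of the metric, so it lies in $\ker B$. Hence $\lambda$ is real and $c<0$. Then all $E_\mu$ are negative definite and their complement has split signature. This contradicts $n\ge3$. So $\cT=\bigoplus E_\mu$.

For $\mu>0$ the semisimple part of $A/\mu$ is a parallel orthogonal complex structure on $E_\mu$, so the index of $E_\mu$ is even. If some $E_\mu$ with $\mu>0$ has index $2$, we have (c). A zero of $V$ would then give a null vector in $E_0\subset F$, which is impossible.

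Otherwise $E_0$ has index $2$. If $c\ne0$, then $E_0$ is negative definite, so $c<0$ and all $E_\mu$ are negative definite, which is absurd. So $c=0$, and $E_\mu=0$ for $\mu>0$. Thus $A$ is nilpotent and its image is negative semidefinite. The image is therefore a degenerate plane, and $A$ has the form (a) or (b).

In case (b) we have $A^2=l\otimes l$. So $l$ is parallel and $\nabla t=\beta\otimes l$ for a 1-form $\beta$. From $0=\la\Omega t,X\ra=\la l,X\ra\,d\beta$ we get $d\beta=0$. Subtracting a multiple of $l$ makes $t$ parallel.
\end{proof}

The next lemma is a tractor version of the dynamical argument of Frances (\cite{Fr}). Lengths refer to an auxiliary Riemannian metric.

\begin{lemma}\label{flow}
Let $j=1$ in case (a) and $j=2$ in case (b). Suppose that $A^jX\ne0$ at $q$, and that a half-orbit of $V$ starting at $q$ has finite length and converges to a point $p$. Then $\Omega_q=0$.
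\end{lemma}

\begin{proof}
Let $\phi_s$ be the flow, say with $s\to+\infty$. Transport $X$ along the orbits by $\nabla_VX=AX$. Since $\Omega X=0$, the tractor $\nabla_{d\phi_sv}X$ solves the same equation. So in a parallel frame along the orbit, $X=e^{sA}X_q$ and $\nabla_{d\phi_sv}X=e^{sA}v$. The frame converges at $p$, and $s^{-j}e^{sA}\to A^j/j!$. Hence $A^jX_q$ spans $\RR X_p$, and $d\phi_sv$ converges to a vector represented by an element of $\operatorname{im}A^j$.

The space $\operatorname{im}A^j/\RR X_p$ has dimension at most one. Therefore $\Omega(d\phi_sv,d\phi_sw)\to0$. On the other hand, this endomorphism is parallel along the orbit, by $\Omega(V,\cdot)=0$ and the Bianchi identity.
\end{proof}

\section{Lorentzian manifolds with twistor spinors -- the models}

\subsection{The regular geometries}

The following spaces are known to carry twistor spinors locally (cf.~\cite{Ba}, \cite{BL}, \cite{L07b}).
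\begin{itemize}
\item[(1)] Brinkmann spaces with a parallel spinor.
\item[(2)] Fefferman spaces of strictly pseudoconvex CR manifolds.
\item[(3)] Products $\RR^{1,0}\times N$, where $N$ is Riemannian with a parallel spinor.
\item[(4)] Products $M_1^{2k+1}\times N^{r-1}$, where $M_1$ is Lorentzian Einstein--Sasaki and $N$ is Riemannian with a Killing spinor of Killing number $\pm\frac12$.
\end{itemize}
The conditions in (4) mean that the cone $C_-(M_1)$ with metric $-ds^2+s^2g_1$ is Ricci-flat K\"ahler, and that the cone $C(N)$ with metric $ds^2+s^2g_N$ has a parallel spinor. We allow $M_1=\RR^{1,0}$, and $N$ may be a point or a line. By (T1) we have $\cT=TC_-(M_1)\oplus TC(N)$, and both summands have parallel spinors.

\subsection{Null infinity of static spaces}

Let $\gamma_\rho$, $|\rho|<\varepsilon$, be a smooth family of Riemannian metrics on an $(n-2)$-manifold, with a smooth family of orthonormal frames $(e_i)$. Put
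\begin{equation}\label{scri}
g=-\rho^2du^2+2\,du\,d\rho+\gamma_\rho,\qquad h=\rho^{-4}d\rho^2+\rho^{-2}\gamma_\rho .
\end{equation}
For $\rho\ne0$ we have $\rho^{-2}g=-dT^2+h$ with $T=u+1/\rho$. We say that $g$ is of {\em type} (5) if $h$ has a non-zero parallel spinor on $\{\rho\ne0\}$ whose components in the frame $(\rho^2\partial_\rho,\rho e_i)$ extend smoothly across $\rho=0$.

\begin{prop}\label{mod5}
Let $h$ be Ricci-flat. Then $g$ has a non-trivial twistor spinor near $\rho=0$ iff it is of type (5).
\end{prop}

\begin{proof}
By (T2) the function $\rho$ defines a parallel null tractor $l$. We have $\grad\rho=\partial_u+\rho^2\partial_\rho$ and $\Delta\rho=O(\rho)$, so $l-\partial_u$ is divisible by $\rho$. The frame $(\partial_u,\partial_u+\rho^2\partial_\rho,\rho e_i)$ is orthonormal for $-dT^2+h$ and adapted to the product. Modulo $l$,
\[
\iota(\partial_u)=(\partial_u-l)/\rho,\qquad\iota(\rho^2\partial_\rho)=\rho\,\partial_\rho-X,\qquad\iota(\rho e_i)=e_i .
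\]
So its image is an orthonormal frame of $l^\perp/\RR l$ which is smooth across $\rho=0$. Now apply (\ref{spin}).
\end{proof}

\begin{example}\label{ex5}
The distance function of the Eguchi--Hanson metric is a convergent Laurent series $R+O(R^{-3})$ in the usual radial coordinate $R$. If $\rho$ is its reciprocal, the metric takes the form $h$ with $\gamma_\rho$ analytic at $\rho=0$. The parallel spinors have constant components in the invariant frame. We obtain a metric of type (5) with $n=5$ which is not conformally flat. Its Dirac current is a multiple of $\partial_u$, and it is lightlike exactly on the null hypersurface $\rho=0$.
\end{example}

\subsection{Monge--Amp\`ere spaces}

Let $n=2k+r$ with $k\ge2$ and $r\ge1$. Let $\mathcal D\subset\CC^k$ be the pseudoconvex side of a piece of smooth strictly pseudoconvex hypersurface. Let $u$ be smooth up to the hypersurface, zero on it, positive in $\mathcal D$, and a solution of Fefferman's equation (cf.~\cite{Fe})
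\begin{equation}\label{MA}
(-1)^k\det\begin{pmatrix}u&u_{\bar j}\\u_i&u_{i\bar j}\end{pmatrix}=1 .
\end{equation}
A space of {\em type} (6) is the manifold $\{(\alpha,z,y)\in\RR\times\overline{\mathcal D}\times\RR^r:\ u(z)=|y|^2\}$ with the metric
\begin{equation}\label{MAmetric}
g=-u\,d\alpha^2+i(\partial u-\bar\partial u)\,d\alpha-\sum u_{i\bar j}\,dz_i\,d\bar z_j+|dy|^2 .
\end{equation}
If $r=1$, we allow two solutions $u_\pm$ on the halves $\pm y\ge0$, provided that $u_+-u_-$ is $O(\infty)$ along the hypersurface. The submanifold $y=0$ is the Fefferman space of the hypersurface.

The role of $y$ is the same as in the Riemannian collapsing sphere products of Leitner and S.~Armstrong (cf.~\cite{AL}). Fefferman spaces occur as boundaries of indefinite Einstein--Sasaki manifolds in \cite{GNW}.

\begin{prop}\label{mod6}
Spaces of type (6) carry twistor spinors locally.
\end{prop}

\begin{proof}
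Let $G$ be the K\"ahler metric with potential $-|z_0|^2u$ on $\CC^*\times\overline{\mathcal D}$. It has signature $(2,2k)$. By (\ref{MA}) the holomorphic form $z_0^k\,dz_0\wedge\dots\wedge dz_k$ has constant length. So this form is parallel and $G$ is Ricci-flat.

The real Euler field $\xi$ of $z_0$ satisfies $\nabla\xi=\mathrm{Id}$. Embed our manifold into the product with $\RR^r$ by $z_0=e^{i\alpha}$. Then $X=\xi+y$ is null along it and $\la\nabla X,\nabla X\ra=g$. By (T1) the restricted tangent bundle is $\cT$. For $r=1$ the connections defined by $u_\pm$ fit together smoothly. The holonomy lies in $SU(1,k)$, which fixes a spinor.
\end{proof}

\begin{example}\label{ex6}
Let $u$ be a function of $z_k+\bar z_k-\sum_{j<k}|z_j|^2$ with $u(0)=0$ and $u'=(1+cu^{k+1})^{1/(k+1)}$. Then (\ref{MA}) holds. The curve $z_1=\dots=z_{k-1}=0$ is totally geodesic for the K\"ahler metric with potential $-\log u$. Its curvature is proportional to $2-ck(k-1)(u/u')^{k+1}$, which is not constant for $c\ne0$. In that case $G$ is not flat and $g$ is not conformally flat. For $r=1$ the Dirac current is a multiple of $\partial_\alpha$, and it is lightlike exactly on the timelike hypersurface $y=0$.
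\end{example}

\subsection{pp-waves at infinity}

On $\RR^{1,n-1}$ let $g_0=2\,dx^+dx^-+|dx^\perp|^2$, $|x|^2=g_0(x,x)$ and $e=\partial/\partial x^+$. Put
\[
V_0=\tfrac12|x|^2e-x^-x,\qquad\theta_0=g_0(V_0,\cdot).
\]
The field $V_0$ is null, vanishes exactly on the line $\RR e$, and satisfies $\mathcal L_{V_0}g_0=-2x^-g_0$. A metric of {\em type} (7) is a metric near the origin of the form
\begin{equation}\label{pp}
g=g_0+f\,\theta_0^2,\qquad f\text{ smooth},\qquad V_0(f)=2x^-f .
\end{equation}

\begin{prop}\label{mod7}
Identify the spinors of $g_0$ and $g$ by the isometry $\mathrm{Id}-\frac12f\,\theta_0\otimes V_0$. For every constant spinor $\psi$ with $e\cdot\psi=0$, the field $x\cdot\psi$ is a twistor spinor of $g$. It vanishes on $\RR e$.
\end{prop}

\begin{proof}
Off the light cone put $y=x/|x|^2$. Then $V_0=\frac12\partial/\partial y^+$ and
\[
|x|^{-4}g=2\,dy^+dy^-+|dy^\perp|^2+\Phi\,(dy^-)^2,\qquad\Phi=\tfrac14|x|^4f .
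\]
The condition on $f$ says that $\Phi$ does not depend on $y^+$. So this is a pp-wave. In the given identification, the constant spinors annihilated by $\partial/\partial y^+$ are parallel for it. Under the inversion they become the fields $x\cdot\psi$. So these fields solve the twistor equation on a dense set, and hence everywhere.
\end{proof}

\begin{example}\label{ex7}
Take $\Phi=\chi(y^-)\exp(-|y^\perp|^2)$, where $\chi\not\equiv0$ is supported in $[1,2]$. On the support, and for $|x^+|<\frac18$, both $|x|^2$ and $x^-$ are comparable to $|x^\perp|^2$. So $|y^\perp|$ is comparable to $1/|x^\perp|$, and $f$ extends smoothly by zero to the light cone. The profile of a conformally flat pp-wave is at most quadratic in $y^\perp$. Hence no neighbourhood of the origin is conformally flat. Compare the examples for vector fields in \cite[Section 6]{Fr}.
\end{example}

\section{Twistor spinors without zeros}

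In this section $\varphi(p)\neq0$. ``Of type $(m)$ near $p$'' is always meant up to conformal equivalence. Propositions \ref{pa} and \ref{pc} and the first half of Proposition \ref{pb} recover Leitner's result on the regular set.

\begin{prop}\label{pa}
In case (a) the metric is of type (1) near $p$.
\end{prop}

\begin{proof}
The field $V$ is lightlike, and $d\theta(v,w)=2\la Av,w\ra$. Since $A$ is decomposable, $\theta\wedge d\theta=0$. A twistor spinor with lightlike non-twisting Dirac current is locally conformal to a parallel spinor on a Brinkmann space (\cite[Proposition 4.3]{BL}).
\end{proof}

In case (b) we put $\sigma=\la l,X\ra$, $\tau=\la t,X\ra$ and $T=\tau/\sigma$. Where $\sigma\ne0$, the metric $\hat g=\sigma^{-2}g$ is Ricci-flat and $\iota(V)=-t$. So $V=-\grad_{\hat g}T$ is parallel, and
\begin{equation}\label{static}
\hat g=-dT^2+h,\qquad V(T)=1 .
\end{equation}

\begin{prop}\label{pb}
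In case (b) the metric is of type (3) near $p$ if $\sigma(p)\ne0$, and of type (5) if $\sigma(p)=0$.
\end{prop}

\begin{proof}
The first claim follows from (\ref{spin}) and (\ref{static}). Let $\sigma(p)=0$. On $\{\sigma=0\}$ we have $V=\tau\grad\sigma$. So $\tau(p)\neq0$, and $\{\sigma=0\}$ is a null hypersurface near $p$. Choose a $V$-invariant scale, so that $V(\sigma)=0$, and a function $u_0$ with $V(u_0)=1$.

We look for a $V$-invariant function $b$ such that $u=u_0+b$ satisfies $|du|^2=0$. This is a first order equation on the orbit space of $V$. On $\{\sigma=0\}$ it contains $\partial b/\partial\sigma$ only linearly, with coefficient $2/\tau$. So it is non-characteristic and has a smooth solution with $b=0$ on $\{\sigma=0\}$.

The function $R=T-u$ is $V$-invariant and $\hat g(dR,dR)=-1+2+0=1$. Its reciprocal $\rho=\sigma/(\tau-u\sigma)$ is a smooth defining function of $\{\sigma=0\}$. The field $\grad u$ is transversal to this hypersurface and commutes with $V$. So we can complete $(u,\rho)$ to coordinates by functions $x^i$ which are constant along $V$ and $\grad u$. The $dx^i$ are orthogonal to $dT$ and $du$, and hence to $dR$. Therefore $\hat g=-dT^2+dR^2+R^2\gamma_\rho$. The smooth metric $\rho^2\hat g$ has the form (\ref{scri}), and Proposition \ref{mod5} applies.
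\end{proof}

In case (c) we write $X=X_E+X_F$.

\begin{prop}\label{pc}
In case (c) the metric is of type (2) near $p$ if $r=0$, and of type (4) if $X_F(p)\neq0$.
\end{prop}

\begin{proof}
A parallel orthogonal complex structure on $\cT$ characterizes Fefferman spaces locally (\cite{CG10}). This is the first claim.

For the second choose the scale with $|X_F|=1$. Then $\nabla X$ is an isometry of $TM$ onto $(E\cap X_E^\perp)\oplus(F\cap X_F^\perp)$. The projected connection on this sum is metric, and it is torsion free because $\Omega X=0$. So both summands are parallel for the Levi-Civita connection, and locally $M=M_1\times N$.

The bundles $E$ and $F$, with their connections, are the pull-backs of $TC_-(M_1)$ and $TC(N)$. By (T1) both cones are Ricci-flat, and $J$ makes the first one K\"ahler. The holonomy of $\cT$ is the product of those of $E$ and $F$, and it fixes $\Psi$. As a module for $\mathfrak{so}(F)$, the spinor module of $\cT$ is a sum of spinor modules of $F$. So $C(N)$ has a parallel spinor.
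\end{proof}

\begin{prop}\label{pd}
In case (c), let $r\ge1$ and $X_F(p)=0$. Then near $p$ the metric is conformally flat or of type (6).
\end{prop}

\begin{proof}
On $\Sigma=\{X_F=0\}$ we have $X\in E$. So $k\ge1$, the map $\nabla X_F:TM\to F$ is onto there, and $\Sigma$ is a Lorentzian submanifold of dimension $2k$. Off $\Sigma$ we have the local products $M_1\times N$ of Proposition \ref{pc}.

\medskip\noindent
{\em Step 1: $F$ is flat near $p$.} Choose a section $Y'$ of $E$ with $\la Y',X\ra=1$. Write $X_F-|X_F|^2Y'=Z+cX$, with a vector field $Z$ and a function $c$. Both vanish on $\Sigma$, and $\nabla_ZX_F=(1-c)X_F$. So $Z$ is tangent to the factors $M_1$, and its backward orbits starting near $p$ converge to $\Sigma$.

The norm of the curvature $R^C$ of $C(N)$ at radius one is constant along these orbits. Unit vectors $e,e'\in F\cap X_F^\perp$ define bounded vectors $v,v'\in X^\perp/\RR X$, and $R^C(e,e')=|X_F|^2\,\Omega(v,v')|_F$. This tends to zero. Hence $R^C=0$, and $F$ is flat. We trivialize it and regard $y=X_F$ as a map to $\RR^r$.

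\medskip\noindent
{\em Step 2.} Put $\gamma=g-|dy|^2=\la\nabla X_E,\nabla X_E\ra$ and $\rho=|y|^2$. We claim that in a suitable scale, and in suitable coordinates $(x,y)$, the tensor $\gamma$ is the pull-back of a tensor in $(x,\rho)$ which is smooth up to $\rho=0$. For $r=1$ we allow two such tensors, one for each side, with the same Taylor series at $\rho=0$.

Let $r=1$. The metric $y^{-2}g$ is Einstein and $|dy|=1$ on $\Sigma$. So we may assume the geodesic normal form $g=dy^2+\gamma_y$. The Einstein equation then reads (cf.~\cite[Section 2]{Gr})
\[
y\gamma''+(1-2k)\gamma'-(\operatorname{tr}\gamma')\gamma-y\gamma'\gamma^{-1}\gamma'+\tfrac y2(\operatorname{tr}\gamma')\gamma'=2y\operatorname{Ric}(\gamma).
\]
It is invariant under $y\mapsto-y$. If $\gamma^{(\nu)}$ is the first non-zero Taylor coefficient of odd order, it therefore satisfies $(\nu-2k)\gamma^{(\nu)}=(\operatorname{tr}\gamma^{(\nu)})\gamma^{(0)}$. This is impossible, as $\nu\ne2k,4k$. So the Taylor series is even, and the claim follows.

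Let $r\ge2$. A parallel section $B$ of $\mathfrak{so}(F)$ defines a conformal field $K\equiv BX$ which vanishes on $\Sigma$. A conformal germ fixing $p$ is determined by its action on $\cT_p$. So these fields generate an action of $SO(r)$ near $p$. By averaging we find an invariant scale, and invariant functions $x$ which restrict to coordinates on $\Sigma$. Then $\nabla_KX=BX$. So $y$ is equivariant, $\gamma$ is invariant, and $\gamma(K,\cdot)=0$. On the slice $y=(s,0,\dots,0)$ the tensor $\gamma$ is invariant under $s\mapsto-s$. Its $ds^2$-coefficient vanishes at $s=0$, since $|ds|=1$ there. Whitney's theorem on even functions gives the claim.

\medskip\noindent
{\em Step 3.} On $\mathcal C=\{(t,x,\rho):t>0,\ \rho\ge0\}$ consider
\[
G=\la\nabla(tX_E),\nabla(tX_E)\ra=t^2\gamma-t\,dt\,d\rho-\rho\,dt^2 .
\]
This is a non-degenerate metric, smooth up to $\rho=0$. For $\rho>0$ it is the cone $C_-(M_1)$, and $\nabla(tX_E)$ is a parallel isometry $T\mathcal C\to E$. If $k=1$, the Ricci-flat cone over the 3-manifold $M_1$ is flat, and $\Omega=0$. So let $k\geq2$.

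The complex structure $J$ and a parallel complex volume form $\varpi$ extend smoothly to the boundary by parallel transport. The field $\xi=t\partial_t$ satisfies $\nabla\xi=\mathrm{Id}$. So $G(\xi,\xi)=-t^2\rho$ is a K\"ahler potential. The fields $\xi$ and $J\xi$ are commuting, holomorphic and tangent to the boundary. The local quotient $Q$ by their flows is a complex $k$-manifold with boundary. Its Levi form is induced by $G$ on $\{\xi,J\xi\}^\perp/\operatorname{span}(\xi,J\xi)$, so it is positive definite.

Near a strictly pseudoconvex boundary point, a smooth integrable almost complex structure has holomorphic coordinates which are smooth up to the boundary (\cite{Ca}, \cite{HJ}). Let $z_1,\dots,z_k$ be such coordinates on $Q$. With $\zeta=\frac12(\xi-iJ\xi)$ define $z_0$ by
\[
\varpi(\zeta,\cdots)=z_0^{k+1}\,dz_1\wedge\dots\wedge dz_k .
\]
Then $z_0$ is holomorphic, $\zeta(z_0)=z_0$, and $\varpi=z_0^k\,dz_0\wedge\dots\wedge dz_k$. By homogeneity $G(\xi,\xi)=-|z_0|^2u(z)$, where $u$ is a defining function. Since $\varpi$ has constant length, (\ref{MA}) holds after a constant rescaling of $\varpi$.

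The map $(t,x,y)\mapsto((t,x,|y|^2),ty)\in\mathcal C\times\RR^r$ pulls the product metric back to $t^2g$. Its restriction to $|z_0|=1$ is a conformal equivalence onto an open part of (\ref{MAmetric}).

\medskip\noindent
{\em Step 4.} For $r=1$ we still have to match the two sides. The metrics $G_\pm$ agree to infinite order at $\rho=0$. The two parallel isometries $T\mathcal C\to E$ extend continuously to the boundary. There they agree on a degenerate hyperplane, so they coincide. We take $J_\pm$ and $\varpi_\pm$ from the same parallel objects on $E$. Then they agree on the boundary, and hence to infinite order.

The boundary values of coordinates $z^+$ on $Q_+$ are CR functions on $\partial Q_-$. By Lewy's extension theorem (cf.~\cite{Bo}) they extend to holomorphic functions $z^-$ on $Q_-$, smooth up to the boundary. The Cauchy--Riemann equations determine the Taylor series from the boundary values. So $z^+$ and $z^-$ agree to infinite order, and the same follows for $z_0^\pm$ and $u_\pm$.
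\end{proof}

\section{Twistor spinors with zeros}

Now let $\varphi(p)=0$. Then $AX=0$ at $p$, and we are in case (a) or (b). In case (a) the zeros are the points with $X\in L$. In case (b) they are the points with $X\in\RR l$. In both cases we use unique continuation at the infinity of a Ricci-flat end.

\begin{lemma}\label{ucp}
Let $(N^m,g_N)$, $m\ge2$, be a connected Riemannian manifold. Let $\sigma\ge0$ be a function whose only zero $o$ is a non-degenerate minimum, and suppose that $h=\sigma^{-2}g_N$ is Ricci-flat. Let $H$ be a Euclidean bundle with a metric connection on $N$ whose curvature is $O(\infty)$ at $o$. Let $\iota:(T(N\setminus o),h)\to H$ be a parallel isometry such that $\sigma^2\iota$ is smooth at $o$.

Then $h$ is flat. Moreover, a section of a tensor power of $H$ vanishes if it is $h$-harmonic and $O(\infty)$ at $o$.
\end{lemma}

\begin{proof}
The inverse $\iota^{-1}$ is the $g_N$-adjoint of $\sigma^2\iota$, so it is smooth at $o$. Hence the curvature tensor $\mathcal R$ of $h$ is a smooth section of $H^{\otimes4}$, and it is $O(\infty)$ at $o$. Since $h$ is Ricci-flat, $|\Delta_h\mathcal R|\le C|\mathcal R|^2$. So it suffices to consider sections $S$ which are $O(\infty)$ at $o$ and satisfy $|\Delta_hS|\le C\sigma^2|S|$ locally on $N$.

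The section $\tilde S=\sigma^{1-m/2}S$ is again smooth and $O(\infty)$ at $o$. Conformal covariance of the Yamabe operator gives
\[
\Delta_hS=\sigma^{1+m/2}\Big(\Delta_{g_N}-\tfrac{m-2}{4(m-1)}\operatorname{scal}_{g_N}\Big)\tilde S .
\]
So $|\Delta_{g_N}\tilde S|\le C'|\tilde S|$. In a smooth frame of $H$, the components of $\tilde S$ satisfy $|\Delta\tilde S|\le C''(|\tilde S|+|d\tilde S|)$ with the scalar Laplacian. By Aronszajn's theorem (\cite{Ar}), a solution of such an inequality with a zero of infinite order vanishes identically.
\end{proof}

\begin{prop}\label{iso}
In case (b) the zero $p$ is isolated and has a conformally flat neighbourhood.
\end{prop}

\begin{proof}
We may assume $l=-X$ at $p$. Then $\sigma$, $d\sigma$ and $\tau$ vanish at $p$, the Hessian of $\sigma$ at $p$ is $g$, and $\grad\tau$ is timelike near $p$. So $N=\{\tau=0\}$ is a spacelike hypersurface, on which $\sigma$ has a non-degenerate minimum at $p$. The zeros of $V$ satisfy $\sigma=\tau=0$, so $p$ is isolated. Since $V$ is causal, $V(\tau)\ne0$ off $p$. The sign is positive, because $V(\tau)=\sigma$ on $N$.

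Take $q$ close to $p$ with $\sigma(q)\ne0$, and follow $V$ in the direction in which $|\tau|$ decreases. The sign of $\sigma$ is preserved. The orbit is causal, so its length is at most $C|\tau(q)|$ as long as it has not reached $N$.

If $\sigma(q)<0$, the orbit never reaches $N$. So it converges, and Lemma \ref{flow} gives $\Omega_q=0$. As $p$ lies in the closure of $\{\sigma<0\}$, the curvature $\Omega$ is $O(\infty)$ at $p$. Now apply Lemma \ref{ucp} to $N$, the bundle $H=\operatorname{span}(l,t)^\perp/\RR l$ and the map (\ref{iota}). It shows that the metric $h$ in (\ref{static}) is flat on $N\setminus p$.

If $\sigma(q)>0$, the orbit reaches $N\setminus p$ in the finite time $|T(q)|$. The flow is isometric for $\hat g$, so $\hat g$ is flat at $q$. Thus $\Omega=0$ on a dense part of a neighbourhood of $p$.
\end{proof}

\begin{prop}\label{null}
In case (a) the zero $p$ is not isolated, and the metric is of type (7) near $p$, with $p$ as the origin.
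\end{prop}

\begin{proof}
Write $\cT_p=\RR l_1\oplus\RR^{1,n-1}\oplus\RR l_1^*$, where $l_1=X_p$, $l_1^*$ is null, $\la l_1,l_1^*\ra=1$ and $l_2=e$. We call an orthogonal trivialization of $\cT$ {\em admissible} if $A$ is constant in it and $\nabla=d+\Gamma$ with $\Gamma_p=0$. Radial parallel transport from $p$ provides one. In an admissible trivialization choose the scale with $\la X,l_1^*\ra=1$. Then
\[
X=l_1+x-\tfrac12|x|^2l_1^*
\]
defines a chart $x$ near $p$. Put $a=\la l_1,X\ra=-\frac12|x|^2$ and $b=\la l_2,X\ra=x^-$, so that $AX=b\,l_1-a\,l_2$. The zero set of $V$ is the line $\mathcal Z=\{a=b=0\}=\RR e$.

\medskip\noindent
{\em Step 1: there is $\eta>0$ such that $\Omega=0$ on $\{|a|\le\eta|b|\}\setminus\mathcal Z$ near $p$.} At such a point $q$ the tractor $l=AX/b$ is null, orthogonal to $X$, and close to $X$. So $l$ is a multiple of $X+v$ for a small null vector $v\ne0$. Along the geodesic with initial velocity $v$ we have $X''=-\mathsf P(\dot\gamma,\dot\gamma)X$. In a parallel frame this gives $X=c_1(s)X_q+c_2(s)v$, where $c_1$ is close to $1$ and $c_2$ is close to $s$ on $[0,2]$.

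So there is a first $s_0<2$ at which $X\in\RR l\subset L$. For $s<s_0$ the tractor $AX$ is a non-zero multiple of $l\in\operatorname{span}(X,X')$. Hence this segment is a half-orbit of $V$ of finite length, and Lemma \ref{flow} applies.

\medskip\noindent
{\em Step 2: for a smaller $\eta$ there is an admissible trivialization with}
\begin{equation}\label{gauge}
\Gamma=O(\infty)\ \text{ along }\mathcal Z,\qquad\Gamma=0\ \text{ on }\{|a|\le\eta|b|\}.
\end{equation}
By Step 1, $\Omega$ vanishes on $\mathcal F=\{|x^\perp|^2<\eta|x^-|,\ |x^+|<\eta/2\}$. The closure of $\mathcal F$ contains $\mathcal Z$ near $p$, so $\Omega=O(\infty)$ along $\mathcal Z$. Trivialize by parallel transport, first along $\mathcal Z$ and then along the rays $s\mapsto(x^+,sx^-,sx^\perp)$. The new $\Gamma$ is an integral of $\Omega$ along these rays. The rays ending in $\mathcal F$ stay in $\mathcal F$ for $0<s\le1$. So $\Gamma=O(\infty)$ along $\mathcal Z$, and $\Gamma=0$ on $\mathcal F$.

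The new pair $(a,b)$ differs from the old one by a matrix which is the identity at $p$. So for small $\eta'$ the new set $\{|a|\le\eta'|b|\}$ lies in $\mathcal F\cup\mathcal Z$ near $p$. We rename $\eta'$ as $\eta$ and use the new chart.

\medskip\noindent
{\em Step 3: blowing up $\mathcal Z$.} For small $\delta$ let $\mathcal B$ be the set of all $(\lambda,x^+,x^\perp)$ with $|\lambda|<2/\eta$ and $|x^+|,|x^\perp|<\delta$. Let $\mathcal B_0=\{x^\perp=0\}$. Map $\mathcal B$ to $M$ by
\[
x^-=-\frac{\lambda|x^\perp|^2}{2(1+\lambda x^+)},\qquad\text{so that}\qquad a=-\frac{|x^\perp|^2}{2(1+\lambda x^+)},\quad b=\lambda a .
\]
This identifies $\mathcal B\setminus\mathcal B_0$ with the region $|b|<2|a|/\eta$. We pull everything back to $\mathcal B$. With $l=l_2-\lambda l_1$ we have $AX=-al$ and
\[
\theta=-a^2\vartheta,\qquad\vartheta=d\lambda+a^{-1}\la l,\Gamma X\ra .
\]
By (\ref{gauge}) the form $\vartheta$ is smooth on $\mathcal B$. The difference $\vartheta-d\lambda$ is $O(\infty)$ along $\mathcal B_0$ and vanishes for $|\lambda|\ge1/\eta$. Since $\theta\wedge d\theta=0$, the form $\vartheta$ is integrable.

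For small $\delta$ its leaves are graphs over $\{|x^+|,|x^\perp|<\delta\}$. Each leaf meets $\mathcal B_0$ in a line $\lambda=c$, and this defines a smooth submersion $c$ on $\mathcal B$. The slices $N=\{c=\text{const},\ x^+=\text{const}\}$ are spacelike balls of dimension $n-2$. Each meets $\mathcal B_0$ in a single point $o$. Off $\mathcal B_0$ the tangent space of a leaf is $V^\perp=TN\oplus\RR V$.

The line $\RR l$ is parallel along the leaves. Indeed, for $v\in V^\perp$ we have $\nabla_vl\in L\cap X^\perp=\RR l$.

\medskip\noindent
{\em Step 4: the bundle $H=L^\perp/L$ is flat on $\mathcal B$.} It is Euclidean of rank $n-2$, so we may assume $n\ge4$. Off $\mathcal B_0$ we have $H\cong V^\perp/\RR V$, and its curvature $\Omega^H$ is induced by $W$.

The curvature $\Omega$ commutes with $A$. So it annihilates $AX$ and is trace free on $L$, and therefore $L/\RR l$ is flat along the leaves. On a slice $N$ choose a section $l'$ of $L$ which is parallel modulo $l$ and equals $-X$ at $o$. Put $\sigma=\la l',X\ra$. Then $d\sigma=\la l',\nabla X\ra$. So $\sigma$ and $d\sigma$ vanish at $o$, and the Hessian there is $g|_N$. There is no other zero, since $X\notin L^\perp$ off $\mathcal B_0$.

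The map $\iota=\nabla(X/\sigma)\bmod L$ is an isometry from $(T(N\setminus o),h=\sigma^{-2}g|_N)$ to $H$. It is torsion free because $\Omega X=0$, and hence it is parallel. The tensor $W$ is trace free and is annihilated by $V$. So its traces over $TN$ vanish, and $h$ is Ricci-flat. By Lemma \ref{ucp}, $\Omega^H$ vanishes on $N$. Since $\Omega(V,\cdot)=0$, it vanishes along the leaves.

Therefore $\Omega^H=dc\wedge S$, where $S$ is a leafwise 1-form with $S(V)=0$. By the Bianchi identity $S$ is leafwise closed. Let $\nu$ be a vector field with $dc(\nu)=1$. On $N$ the form $S$ is the tensor
\[
S(v,w,z)=\la S(v)\iota w,\iota z\ra=\sigma^{-2}g(W(\nu,v)w,z).
\]
It is trace free and its cyclic sum vanishes. We use index notation for the flat metric $h$. From $\nabla_iS_{jpq}=\nabla_jS_{ipq}$ and the trace condition we get $\nabla^pS_{jpq}=0$. The cyclic identity then gives $\nabla^jS_{jpq}=0$. So $S$ is closed and coclosed, and hence harmonic. As a section of $H^{\otimes3}$ it is $O(\infty)$ at $o$. By Lemma \ref{ucp}, $S=0$.

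\medskip\noindent
{\em Step 5: $\Omega$ vanishes along the leaves and has values in $l\wedge l^\perp$.} By Step 4, $g(W(\cdot,\cdot)w,z)=0$ for $w,z\in V^\perp$. So $W$ has values in $V\wedge V^\perp$, and by pair symmetry $W(w,z)=0$ for $w,z\in V^\perp$.

At a given point off $\mathcal Z$ choose a scale with $Y\in L$. Then $L\cap TM=\RR V=\RR l$. Since $\Omega$ preserves $L$, (\ref{curv}) shows that $C=\beta\otimes V$ for a 2-form $\beta$. The cyclic identity for $C$ gives $\beta\wedge\theta=0$, so $\beta$ vanishes on $V^\perp$. Both claims now follow from (\ref{curv}).

\medskip\noindent
{\em Step 6: the normal form.} The trivialization of Step 2 is parallel along $\mathcal B_0$. Extend it from there by parallel transport along the leaves, which are simply connected. The resulting gauge transformation $\kappa$ is smooth on $\mathcal B$. By (\ref{gauge}), $\kappa-1$ is $O(\infty)$ along $\mathcal B_0$ and vanishes for $|\lambda|\ge1/\eta$.

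On the image of $\mathcal B$, every derivative of $\lambda=b/a$ is bounded by a power of $1/|x^\perp|$. Hence $\kappa$, extended by $1$, is smooth on a neighbourhood of $p$ in $M$, and $\kappa-1=O(\infty)$ along $\mathcal Z$. We obtain an admissible trivialization whose connection form $\Gamma'$ is $O(\infty)$ along $\mathcal Z$ and vanishes off the image of $\mathcal B$.

On $\mathcal B$ we have $\Gamma'=dc\otimes U$ with $U=0$ on $\mathcal B_0$, and $\Omega=dU\wedge dc$. In the new trivialization the line $\RR l$ is constant along each leaf. So Step 5 gives $U\in l\wedge l^\perp$. As $X\perp l$, it follows that $UX\in\RR l$. Thus off $\mathcal Z$
\[
\Gamma'X=\tfrac12f\,\theta\otimes AX
\]
for a function $f$. Both $|\theta|$ and $|AX|$, measured in auxiliary norms, are bounded below by a power of the distance to $\mathcal Z$. (For $\theta$ note that $\theta-\la AX,dX\ra=O(\infty)$, and see the next formula.) So $f$ extends smoothly across $\mathcal Z$.

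In the chart and scale of the new trivialization we have $dX(V_0)=AX-bX$ and $\la AX,dX\ra=\theta_0$. Since $AX$ is null, $\theta=\theta_0$ and $V=V_0$. Therefore
\[
g=\la dX+\Gamma'X,\,dX+\Gamma'X\ra=g_0+f\,\theta_0^2 .
\]
Finally, $\mathcal L_{V_0}g=-2x^-g+(V_0(f)-2x^-f)\,\theta_0^2$. As $V_0$ is conformal for $g$, the last term vanishes. This is (\ref{pp}).
\end{proof}

\section{Twistor spinors in arbitrary dimension}

We can now state the classification.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a smooth Lorentzian spin manifold of dimension $n\ge3$, and let $p\in M$. There is a non-trivial twistor spinor on a connected neighbourhood of $p$ if and only if some neighbourhood of $p$ is conformally equivalent to an open part of one of the following spaces:
\begin{itemize}
\item[(1)] a Brinkmann space with a parallel spinor;
\item[(2)] a Fefferman space;
\item[(3)] $\RR^{1,0}\times N$, where $N$ is Riemannian with a parallel spinor;
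\item[(4)] $M_1\times N$, where $M_1$ is Lorentzian Einstein--Sasaki and $N$ is Riemannian with a real Killing spinor, with the conventions of section 3.1;
\item[(5)] a static space with a parallel spinor extended across null infinity, as in section 3.2;
\item[(6)] a Monge--Amp\`ere space (\ref{MAmetric});
\item[(7)] a pp-wave at infinity (\ref{pp}).
\end{itemize}
More precisely, let $\varphi$ be such a spinor.
\begin{itemize}
\item If $\varphi(p)\ne0$, one of (1)--(6) occurs.
\item If $p$ is an isolated zero of $\varphi$, then $g$ is conformally flat near $p$.
\item If $p$ is a non-isolated zero of $\varphi$, then (7) occurs with $p$ as the origin.
\end{itemize}
None of the types (5), (6), (7) can be removed from the list.
\end{theorem}

\begin{proof}
All seven types carry twistor spinors locally, by section 3.1 and Propositions \ref{mod5}, \ref{mod6} and \ref{mod7}.

Conversely, let $\varphi$ be given and apply Lemma \ref{alg}. If $\varphi(p)\neq0$, Propositions \ref{pa}--\ref{pd} cover all cases, since conformally flat germs belong to (1). If $\varphi(p)=0$, case (c) is excluded, and Propositions \ref{iso} and \ref{null} apply.

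For the last assertion let $n=5$. If a connected Lorentzian 5-manifold is not conformally flat, its twistor spinors form at most one quaternionic line (\cite[Lemma 5.2]{BL}). So the Dirac current is then determined by the conformal germ, up to a constant factor.

In dimension five, type (2) does not occur, and a space of type (4) is Einstein--Sasaki or conformally flat. Hence on the curved germs of types (1)--(4) the current has constant causal type and no zeros. On the curved germs of types (5), (6), (7) it is, respectively, timelike off a null hypersurface, timelike off a timelike hypersurface, and nowhere timelike. In Examples \ref{ex5} and \ref{ex6} it changes its causal type at the base point, and in Example \ref{ex7} it vanishes there. So each of these three germs belongs to only one of the seven types.
\end{proof}

\end{document}
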